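\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathsf d}
\newcommand{\DD}{\mathsf D}
\newcommand{\Do}{\mathsf D_{\mathrm o}}
\newcommand{\ee}{\mathsf e}
\newcommand{\PP}{\mathcal P}
\newcommand{\bd}{\bm\cdot}

\begin{document}

\title{\bf A Superpolynomial Gap between the Davenport Constants of Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite group with small Davenport constant $\dd(G)$ and large
Davenport constant $\DD(G)$. We prove that $\DD(G)$ is not bounded by any
polynomial in $\dd(G)$. More precisely, the maximum of $\log\DD(G)$ over the
solvable groups with $\dd(G)\le n$ lies between constant multiples of
$(\log n)^2/\log\log n$ and $(\log n)^2$. We also show that the bound of van
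Emde Boas and Kruyswijk fails for $\DD(G)$, both for metabelian groups and for
groups of bounded exponent. The same results hold for the ordered Davenport
constant.
\end{abstract}

\section{Introduction}

Let $G$ be a finite multiplicative group. A sequence over $G$ is a finite
multiset of elements of $G$, and it is called product-one if some arrangement
of its terms has product $1$. The Davenport constant of an abelian group has
three standard extensions to this setting. The small Davenport constant
$\dd(G)$ is the greatest length of a sequence having no nonempty product-one
subsequence. The large Davenport constant $\DD(G)$ is the greatest length of a
product-one sequence that does not split into two nonempty product-one
sequences. The ordered Davenport constant $\Do(G)$ is the least $\ell$ such
that for all $g_1,\ldots,g_\ell\in G$ there are $s\ge1$ and $i_1<\cdots<i_s$
with $g_{i_1}\cdots g_{i_s}=1$. Let $\ee(G)$ be the largest order of an element
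of $G$. For abelian $G$ we have
\begin{equation}\label{eq:ab}
\dd(G)+1=\DD(G)=\Do(G)\le \ee(G)\Bigl(1+\log\frac{|G|}{\ee(G)}\Bigr),
\end{equation}
where the inequality is the theorem of van Emde Boas and Kruyswijk \cite{EBK}
(see also \cite{AGP}).

The non-abelian theory goes back to Olson and White \cite{OW}. Dimitrov
\cite{Dim} bounded $\Do(G)$ for a $p$-group by the Loewy length of its modular
group algebra. The large Davenport constant is due to Geroldinger and
Grynkiewicz \cite{GG}, who showed that $\DD(G)=\dd(G)+|G'|$ when $G$ has a
cyclic subgroup of index $2$. For the non-abelian group of order $pq$, where
$p<q$ are primes, one has $\dd(G)=p+q-2$ \cite{Bass} and $\DD(G)=2q$
\cite{Gryn}. Thus $\DD(G)\le2\dd(G)$ for the non-abelian groups in both
families. Both constants have also been computed for the groups of order at
most $42$ \cite{CDS,ACDS}. For an arbitrary finite group, Grynkiewicz
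\cite{Gryn} proved the second inequality in
$$
\dd(G)+1\le\DD(G)\le\dd(G)+2|G'|-1.
$$
However, $|G'|$ may be exponentially large in $\dd(G)$. This leaves the problem
of whether $\DD(G)$ is bounded by a constant multiple of $\dd(G)$, or at least
by a polynomial in $\dd(G)$. We know of no earlier family of groups for which
$\DD(G)/\dd(G)$ was shown to be unbounded. Our main result is that there is no
polynomial bound, and that for solvable groups the true dependence is
quasi-polynomial.

\begin{thm}\label{thm1}
Let $F(n)$ be the maximum of $\DD(G)$ over all finite solvable groups $G$ with
$\dd(G)\le n$. Then, as $n\to\infty$,
$$
\Bigl(\frac1{36}-o(1)\Bigr)\frac{(\log n)^2}{\log\log n}\le\log F(n)\le
\Bigl(\frac3{\log2}+o(1)\Bigr)(\log n)^2.
$$
The same estimates hold with $\Do$ in place of $\DD$.
\end{thm}

The gap is governed by the derived length. The next theorem shows that in
derived length $h$ the bound in \eqref{eq:ab} has to be raised to the power
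$h$, and that this power suffices. In particular, there are metabelian groups
with $\DD(G)=\dd(G)^{2+o(1)}$.

\begin{thm}\label{thm2}
Let $h\ge1$ be an integer.
\begin{enumerate}
\item[(i)] Every finite solvable group $G$ of derived length at most $h$
satisfies $\Do(G)\le(\dd(G)+1)^h$, $\DD(G)\le(\dd(G)+1)^{h+1}$ and
$$
\max\{\DD(G),\Do(G)\}\le\bigl(\ee(G)(1+2\log|G|)\bigr)^h.
$$
\item[(ii)] For infinitely many $N$ there is a finite solvable group $G$ of
derived length at most $h$ such that $\ee(G)=N$, $\log|G|\le(\log N)^{2h}$
and, as $N\to\infty$,
$$
\dd(G)=N^{1+o(1)},\qquad \DD(G)=N^{h+o(1)},\qquad \Do(G)=N^{h+o(1)}.
$$
\end{enumerate}
\end{thm}

The linear dependence on $\log|G|$ in \eqref{eq:ab} is lost as well: by the
following result, no bound of the form $f(\ee(G))\log|G|$ holds for $\DD(G)$
or for $\Do(G)$.

\begin{thm}\label{thm3}
Let $\Gamma=A_5\wr C_2$. There is an $\varepsilon>0$ such that
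$\DD(\Gamma^t)\ge t^{1+\varepsilon}$ and $\Do(\Gamma^t)\ge t^{1+\varepsilon}$
for all sufficiently large $t$.
\end{thm}

The groups in Theorems \ref{thm1} and \ref{thm2} simulate a counter with $h$
digits. Each digit is stored through its residues modulo many small primes.
Cycles of coprime lengths are a familiar way to count far in a small
permutation group; see for instance Jerrum \cite{Jer}. Nesting such counters by
wreath products multiplies their capacities, but normally it multiplies the
element orders too. We avoid this by nesting only distinct primes. The exponent
of the group then stays equal to the product $N$ of the primes, while each of
the $h$ digits keeps a capacity close to $N$.

The two bounds in Theorem \ref{thm1} differ by a factor of order $\log\log n$,
and our upper bound does not cover non-solvable groups. We expect the lower
bound to give the right order.

\begin{conj}
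We have $\log F(n)=O\bigl((\log n)^2/\log\log n\bigr)$.
\end{conj}

\section{Preliminaries}

Our notation for sequences follows \cite{GG}. All groups are finite,
permutations act on the right, and $\log$ is the natural logarithm. For
integers $a,b$ we put $[a,b]=\{x\in\Z:a\le x\le b\}$.

We write a sequence over $G$ as $S=g_1\bd\ldots\bd g_\ell$, with length
$|S|=\ell$, and $g^{[k]}$ stands for $k$ copies of $g$. We denote by
\begin{itemize}
\item $\pi(S)$ the set of products of all the terms of $S$, taken in any order,
with $\pi(S)=\{1\}$ if $S$ is empty;
\item $S_H$ the subsequence formed by the terms of $S$ lying in a subgroup $H$.
\end{itemize}
We say that $S$ is
\begin{itemize}
\item {\it product-one free} if $1\notin\pi(T)$ for every nonempty subsequence
$T$ of $S$;
\item {\it tight} if there is a $g\in\pi(S)$ such that $g\notin\pi(T)$ for
every proper subsequence $T$ of $S$, the empty one included.
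\end{itemize}
Given $g_1,\ldots,g_\ell\in G$ and $I\subseteq[1,\ell]$, we write $g_I$ for the
product of the $g_i$ with $i\in I$ in increasing order of the indices.

The first lemma is standard.

\begin{lem}\label{basic}
Let $H$ be a subgroup of $G$. Then $\dd(H)\le\dd(G)$. If $H$ is normal, then
$\dd(H)+\dd(G/H)\le\dd(G)$ and $\Do(G)\le\Do(H)\Do(G/H)$.
\end{lem}

\begin{proof}
The first inequality is clear. For the second, join a product-one free sequence
over $H$ to a lift of a product-one free sequence over $G/H$. For the third,
cut a list of $\Do(H)\Do(G/H)$ elements into $\Do(H)$ consecutive blocks of
equal length. Each block has a nonempty ordered subproduct in $H$, and we apply
the definition of $\Do(H)$ to these subproducts.
\end{proof}

\begin{lem}[\cite{Gla}]\label{glasby}
A solvable group of composition length $c\ge1$ has derived length less than
$3\log_2c+9$.
\end{lem}

\begin{lem}[\cite{MR}]\label{maurer}
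Let $H$ be a non-abelian simple group. Every function $H\times H\to H$ is given
by a word in two variables with constants from $H$.
\end{lem}

The bound on $\DD(G)$ in part (i) of the next lemma extends an observation on
geodesics in Cayley digraphs \cite[Proposition 5.6]{CDS}, and has the same
proof.

\begin{lem}\label{compare}
Let $G$ be a group.
\begin{enumerate}
\item[(i)] If $S$ is a tight sequence over $G$, then $\DD(G)\ge|S|+1$ and
$\Do(G)\ge|S|+1$.
\item[(ii)] $\DD(G)\le\Do(G\times G)$ and $\DD(G)\le(\dd(G)+1)\Do(G)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $g_1,\ldots,g_\ell\in G$ put
$\hat g_i=(g_{i+1}\cdots g_\ell)^{-1}g_i^{-1}(g_{i+1}\cdots g_\ell)$. As long
as all later factors are present, deleting $g_i$ multiplies the product on the
right by $\hat g_i$. Deleting the factors indexed by $I$ from left to right, we
get
\begin{equation}\label{eq:del}
g_{[1,\ell]\setminus I}=g_1\cdots g_\ell\,\hat g_I
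\qquad\text{for every }I\subseteq[1,\ell].
\end{equation}

(i) Let $S=g_1\bd\ldots\bd g_\ell$, numbered so that $g=g_1\cdots g_\ell$ is
the element in the definition of tightness. Suppose that the product-one
sequence $S\bd g^{-1}$ splits into two nonempty product-one sequences. One of
them has the form $T\bd g^{-1}$ with $T$ a proper subsequence of $S$. A cyclic
shift of a product equal to $1$ is again equal to $1$, so $g\in\pi(T)$, a
contradiction. Hence $\DD(G)\ge\ell+1$. By \eqref{eq:del} and tightness,
$\hat g_I\ne1$ for every nonempty $I$. Hence $\Do(G)\ge\ell+1$.

(ii) Let $g_1\cdots g_\ell=1$. By \eqref{eq:del}, the sequence
$g_1\bd\ldots\bd g_\ell$ splits as soon as there is a nonempty
$I\subseteq[1,\ell-1]$ such that $\hat g_I=1$ and the $g_i$ with $i\in I$ form
a product-one sequence. If $\ell>\Do(G\times G)$, we obtain such an $I$ from
the pairs $(g_i,\hat g_i)$, $i\in[1,\ell-1]$.

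If $\ell>(\dd(G)+1)\Do(G)$, take $\dd(G)+1$ disjoint intervals of length
$\Do(G)$ in $[1,\ell-1]$. The $\nu$th interval contains a nonempty set $I_\nu$
with $\hat g_{I_\nu}=1$. Some nonempty subfamily of the elements $g_{I_\nu}$
has product $1$ in a suitable order, and we let $I$ be the union of the
corresponding sets $I_\nu$.
\end{proof}

The remaining lemmas give an upper bound for $\dd(G)$. The first is due, with a
slightly better constant, to Eberhard, Maini, Sabatini and Tracey
\cite[Theorem 1.2]{EMST}. We recall their short argument.

\begin{lem}\label{diam}
Let $H$ be a solvable group of derived length at most $h$ and exponent dividing
$N$, and let $|H|\le2^\lambda$ with $\lambda\ge1$. If $X$ generates $H$, then
every element of $H$ is a product of at most $4^hN\lambda^2$ elements of
$X\cup X^{-1}$.
\end{lem}

\begin{proof}
Length refers to words in $X\cup X^{-1}$. Suppose that the term $H^{(i)}$ of
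the derived series is generated by elements of length at most $L_i$, where
$L_0=1$. The commutators of these generators have length at most $4L_i$, and
their normal closure in $H$ is $H^{(i+1)}$. Let $K_j$ be the subgroup generated
by the conjugates of these commutators by elements of length at most $j$. Then
$K_j=K_{j+1}$ for some $j\le\lambda$. This $K_j$ is normal in $H$, so it equals
$H^{(i+1)}$. We may therefore take $L_{i+1}=4L_i+2\lambda$, which gives
$L_i\le4^i(1+2\lambda/3)\le2\cdot4^i\lambda$.

The abelian group $Q_i=H^{(i)}/H^{(i+1)}$ is generated by the images of at most
$\log_2|Q_i|$ of the generators of $H^{(i)}$. So each of its elements has a
representative of length at most $NL_i\log_2|Q_i|$. Summing over
$i\in[0,h-1]$ proves the lemma.
\end{proof}

The next lemma is the translation argument used by Olson \cite{Olson} to
estimate sets of subproducts.

\begin{lem}\label{growth}
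Let $X$ be a subset of a group $H$ such that every element of $H$ is a product
of at most $\Delta$ elements of $X\cup X^{-1}$. If $A\subseteq H$ and
$0<|A|\le|H|/2$, then $|A\cup Ax|\ge\bigl(1+\frac1{2\Delta}\bigr)|A|$ for some
$x\in X$.
\end{lem}

\begin{proof}
The function $f(g)=|Ag\setminus A|$ satisfies $f(g^{-1})=f(g)$ and
$f(gg')\le f(g)+f(g')$. Its average over $H$ is $|A|(1-|A|/|H|)\ge|A|/2$. Write
an element $g$ with $f(g)\ge|A|/2$ as a product of at most $\Delta$ elements of
$X\cup X^{-1}$. Then $f(x)\ge|A|/(2\Delta)$ for some $x\in X$.
\end{proof}

\begin{lem}\label{small}
Let $G$ be a solvable group of derived length at most $h$ and exponent dividing
$N$, and let $|G|\le2^\lambda$ with $\lambda$ a positive integer. Then
$\dd(G)\le4^{h+1}N\lambda^4$.
\end{lem}

\begin{proof}
Put $\Delta=4^hN\lambda^2$ and $R=2\Delta\lambda$. Suppose that $S$ is a
product-one free sequence over $G$ with $|S|>2R\lambda=4^{h+1}N\lambda^4$.
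Choose a subgroup $H$ that is minimal subject to $|S_H|>2R\log_2|H|$. Since no
term of $S$ equals $1$, the group $H$ is nontrivial. Every proper subgroup $K$
of $H$ satisfies
$$
|S_K|\le2R\log_2|K|\le2R\log_2|H|-2R<|S_H|-2R.
$$
So after any $2R$ or fewer terms are removed from $S_H$, the remaining terms
still generate $H$.

Start with $A=\{1\}$. While $|A|\le|H|/2$, apply Lemmas \ref{diam} and
\ref{growth} to the unused terms of $S_H$ to select a term $x$, and replace $A$
by $A\cup Ax$. As $(1+\frac1{2\Delta})^R\ge2^\lambda\ge|H|$, we reach
$|A|>|H|/2$ within $R$ steps. In the same way, at most $R$ further terms yield
a set $B\subseteq H$ with $|B|>|H|/2$. Some term $z$ of $S_H$ is still unused.
Since $|A|+|B|>|H|$, we have $AB=H$, so $abz=1$ for some $a\in A$ and $b\in B$.
Here $a$ and $b$ are products of disjoint, possibly empty, sets of selected
terms. Thus $S$ has a nonempty product-one subsequence, a contradiction.
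\end{proof}

\section{Proofs of the Main Theorems}

Theorems \ref{thm1} and \ref{thm2} both rest on the following construction.

\begin{prop}\label{counter}
Let $\PP$ be a finite set of primes, with product $N$ and sum $\sigma$. Let
$h\in[1,|\PP|]$, and let $m\ge2$ be an integer such that
\begin{equation}\label{eq:m}
\text{every product of $|\PP|-h+1$ distinct primes from $\PP$ is at least $m$.}
\end{equation}
Then there is a solvable group $G$ of derived length at most $h$ such that
$\ee(G)=\exp(G)=N$, $\log_2|G|\le\sigma^h$ and
$$
N-1\le\dd(G)\le4^{h+1}N\sigma^{4h},\qquad \min\{\DD(G),\Do(G)\}\ge m^h.
$$
\end{prop}

\begin{proof}
Let $\PP_h$ be the set of $h$-tuples $\mathbf p=(p_1,\ldots,p_h)$ of distinct
primes from $\PP$. For $\mathbf p\in\PP_h$ put
$\Omega_{\mathbf p}=\Z/p_1\Z\times\cdots\times\Z/p_h\Z$. Let $W_{\mathbf p}$ be
the iterated wreath product consisting of all permutations of
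$\Omega_{\mathbf p}$ of the form
$$
(y_1,\ldots,y_h)\mapsto
\bigl(y_1+f_1,\ y_2+f_2(y_1),\ \ldots,\ y_h+f_h(y_1,\ldots,y_{h-1})\bigr),
$$
where $f_i$ is an arbitrary function with values in $\Z/p_i\Z$. The subgroups
defined by $f_1=\cdots=f_i=0$ form a normal series whose $i$th factor is
elementary abelian of order $p_i^{\,p_1\cdots p_{i-1}}$. So $W_{\mathbf p}$ has
derived length at most $h$ and exponent dividing $p_1\cdots p_h$, which divides
$N$ because the $p_i$ are distinct. Moreover,
$$
\log_2|W_{\mathbf p}|\le\sum_{i=1}^hp_1\cdots p_{i-1}(p_i-1)<p_1\cdots p_h.
$$
We take
$$
G=\prod_{\mathbf p\in\PP_h}W_{\mathbf p}.
$$
This group has derived length at most $h$ and exponent dividing $N$, and
$\log_2|G|\le\sigma^h$. Lemma \ref{small} gives
$\dd(G)\le4^{h+1}N\sigma^{4h}$.

For $j\in[1,h]$ let $x_j\in G$ act on each $\Omega_{\mathbf p}$ by
$y\mapsto y'$, where
$$
y_i'=\begin{cases}
y_i+m-1&\text{if $i<j$ and $y_1=\cdots=y_{i-1}=0$,}\\
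y_i-1&\text{if $i=j$ and $y_1=\cdots=y_{i-1}=0$,}\\
y_i&\text{otherwise.}
\end{cases}
$$
For $i=1$ the condition on the earlier coordinates is empty. The component of
$x_1$ in $W_{\mathbf p}$ has order $p_1$, and every prime of $\PP$ occurs as
$p_1$. So $x_1$ has order $N$, whence $\ee(G)=\exp(G)=N$ and $\dd(G)\ge N-1$.

For $h\ge2$ the action has a recursive description. Write $y=(y_1,z)$ with
$z\in\Omega_{(p_2,\ldots,p_h)}$, and let $\tilde x_1,\ldots,\tilde x_{h-1}$ be
the permutations of $\Omega_{(p_2,\ldots,p_h)}$ defined by the same rule and
the same $m$. Then $(y_1,z)x_1=(y_1-1,z)$, and for $j\ge2$,
\begin{equation}\label{eq:rec}
(y_1,z)x_j=\begin{cases}
(y_1+m-1,\ z\tilde x_{j-1})&\text{if }y_1=0,\\
(y_1+m-1,\ z)&\text{if }y_1\ne0.
\end{cases}
\end{equation}

Call a word $j_1\ldots j_r$ in the letters $1,\ldots,h$
{\it $(\PP,h)$-admissible} if $x_{j_1}\cdots x_{j_r}$ maps $(m-1,\ldots,m-1)$
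to $(0,\ldots,0)$ in $\Omega_{\mathbf p}$ for every $\mathbf p\in\PP_h$. Put
$$
\ell(h,j)=(m-1)m^{h-j}\qquad(j\in[1,h]).
$$
Note that $\sum_{j=1}^h\ell(h,j)=m^h-1$, and that $\ell(h,j)=\ell(h-1,j-1)$ for
$j\ge2$.

\medskip
{\bf Claim 1:} There is a $(\PP,h)$-admissible word $w_h$ in which each letter
$j$ occurs exactly $\ell(h,j)$ times.

\smallskip
Let $w_1$ consist of $m-1$ letters $1$. If $w_{h-1}=j_1\ldots j_r$, where
$r=m^{h-1}-1$, put
$$
w_h=w_1\,(j_1+1)\,w_1\,(j_2+1)\,\ldots\,w_1\,(j_r+1)\,w_1.
$$
This word has the required letter counts. Each displayed copy of $w_1$ takes
$y_1$ from $m-1$ to $0$. By \eqref{eq:rec}, the letter $j_i+1$ that follows it
applies $\tilde x_{j_i}$ to $z$ and returns $y_1$ to $m-1$. Admissibility
follows by induction on $h$. This proves Claim 1.

\medskip
{\bf Claim 2:} Let $w$ be a $(\PP,h)$-admissible word in which each letter $j$
occurs at most $\ell(h,j)$ times. Then each letter $j$ occurs exactly
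$\ell(h,j)$ times.

\smallskip
We fix $m$ and use induction on $h$, for all sets $\PP$ with $|\PP|\ge h$ that
satisfy \eqref{eq:m}. Note that \eqref{eq:m} implies $m\le N$. If $h=1$, the
length of $w$ is congruent to $m-1$ modulo $N$, so it is at least $m-1$.

Let $h\ge2$. While reading $w$ from left to right, keep an integer $c$ that
starts at $m-1$, decreases by $1$ at each letter $1$, and increases by $m-1$ at
every other letter. In each $\Omega_{\mathbf p}$, the first coordinate of the
current image of $(m-1,\ldots,m-1)$ is $c$ modulo $p_1$.

Fix $p\in\PP$. Let $w^{(p)}$ be the word obtained by keeping only those letters
$j\ge2$ of $w$ that are reached with $c\equiv0\pmod p$, and replacing each such
$j$ by $j-1$. Applying \eqref{eq:rec} to all tuples with $p_1=p$, we see that
$w^{(p)}$ is $(\PP\setminus\{p\},h-1)$-admissible. The pair
$(\PP\setminus\{p\},h-1)$ satisfies \eqref{eq:m}, since
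$(|\PP|-1)-(h-1)+1=|\PP|-h+1$. The letter $j-1$ occurs in $w^{(p)}$ at most
$\ell(h,j)=\ell(h-1,j-1)$ times, and hence exactly that many times by the
inductive hypothesis. It follows that $w$ contains each letter $j\ge2$ exactly
$\ell(h,j)$ times, and that none of these letters was discarded in forming
$w^{(p)}$.

This holds for every $p\in\PP$. Therefore every letter $j\ge2$ of $w$ is
reached with $c\equiv0\pmod N$. By admissibility, we also have
$c\equiv0\pmod N$ at the end of $w$. The $m^{h-1}-1$ letters $j\ge2$ cut $w$
into $m^{h-1}$ possibly empty runs of the letter $1$. Each run starts with
$c\equiv m-1$ and ends with $c\equiv0\pmod N$. Its length is thus congruent to
$m-1$ modulo $N$, and so is at least $m-1$. Hence the letter $1$ occurs at
least $(m-1)m^{h-1}=\ell(h,1)$ times. This proves Claim 2.

\medskip
Now let
$$
S=x_1^{[\ell(h,1)]}\bd\ldots\bd x_h^{[\ell(h,h)]},
$$
and let $g\in\pi(S)$ be the product given by the word $w_h$. If $g\in\pi(T)$
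for a subsequence $T$ of $S$, then an arrangement of $T$ with product $g$ gives
an admissible word, and Claim 2 shows that $T=S$. So $S$ is tight. Since
$|S|=m^h-1$, Lemma \ref{compare}(i) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(i) Let $Q_i=G^{(i)}/G^{(i+1)}$ for $i\in[0,h-1]$. By Lemma \ref{basic} and
\eqref{eq:ab},
$$
\Do(G)\le\prod_{i=0}^{h-1}(\dd(Q_i)+1)\le(\dd(G)+1)^h.
$$
Since $\ee(Q_i\times Q_i)=\ee(Q_i)\le\ee(G)$, we also have
$$
\Do(G)\le\Do(G\times G)\le\prod_{i=0}^{h-1}\Do(Q_i\times Q_i)
\le\bigl(\ee(G)(1+2\log|G|)\bigr)^h.
$$
The bounds for $\DD(G)$ now follow from Lemma \ref{compare}(ii).

(ii) Apply Proposition \ref{counter} with $\PP$ the set of the first $k$ primes
and $m$ the product of the first $k-h+1$ primes, and let $k\to\infty$. By the
prime number theorem, both $\log N$ and the largest prime $P$ in $\PP$ are
asymptotic to $k\log k$. Hence $\sigma\le kP\le(\log N)^2$ for large $k$, and
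$m\ge N/P^{h-1}=N^{1-o(1)}$. The proposition gives the assertions on $\ee(G)$,
$|G|$ and $\dd(G)$, and the lower bounds for $\DD(G)$ and $\Do(G)$. The
matching upper bounds follow from (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $G$ be a nontrivial solvable group with $\dd(G)\le n$. Applying Lemma
\ref{basic} along a composition series, we see that $G$ has composition length
at most $n$. Lemma \ref{glasby} and Theorem \ref{thm2}(i) give
$$
\max\{\DD(G),\Do(G)\}\le(n+1)^{3\log_2n+10},
$$
which proves the upper bound.

For the lower bound, let $G_h$ be the group given by Proposition \ref{counter}
when $\PP$ is the set of the first $10h$ primes and $m$ is the product of the
first $9h+1$ primes. As $h\to\infty$, the prime number theorem yields
$$
\log N\sim10h\log h,\qquad \log m\sim9h\log h,\qquad \log\sigma\sim2\log h.
$$
Put $B_h=4^{h+1}N\sigma^{4h}$. Then $\dd(G_h)\le B_h$ and
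$\log B_h\sim18h\log h$. For large $n$, take the largest $h$ with $B_h\le n$.
Since $n<B_{h+1}$, we have $\log n\sim18h\log h$ and $\log\log n\sim\log h$.
Therefore $\dd(G_h)\le n$ and
$$
\log\min\{\DD(G_h),\Do(G_h)\}\ge h\log m\sim9h^2\log h
\sim\frac1{36}\cdot\frac{(\log n)^2}{\log\log n}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
In this proof, an {\it equation} in the unknowns $z_1,\ldots,z_r\in A_5$ means
one of the form
$$
c_0z_1^{e_1}c_1\cdots z_r^{e_r}c_r=1\qquad(c_i\in A_5,\ e_i\in\{0,1\}).
$$
Let $\tau(r)$ be the least number of equations in a system whose only solution
is $z_1=\cdots=z_r=1$. Clearly $\tau(r)\le r$. Setting one unknown equal to $1$
shows that $\tau(r)\le\tau(r+1)$.

\medskip
{\bf Claim 3:} There is a $\gamma\in(0,1)$ such that $\tau(r)=O(r^\gamma)$.

\smallskip
We first show that $\tau(rr')\le\tau(r)\tau(r')$. Divide $rr'$ unknowns into
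consecutive blocks $\mathbf z_1,\ldots,\mathbf z_{r'}$ of length $r$. For each
equation $w=1$ of an optimal system in $r$ unknowns and each equation $v=1$ of
an optimal system in $r'$ unknowns, take the equation
$v(w(\mathbf z_1),\ldots,w(\mathbf z_{r'}))=1$, which again has the permitted
form. These equations hold if and only if $w(\mathbf z_i)=1$ for all $w$ and
$i$, that is, if and only if every unknown equals $1$.

Next we use a word over $A_5$ to test two conditions at once, an idea familiar
from Barrington's theorem \cite{Bar}. By Lemma \ref{maurer} there is a word
$f(a,b)$ with constants whose value is $1$ exactly when $a=b=1$. Replacing
inverses by positive powers, we may write $f(a,b)=c_0v_1c_1\cdots v_qc_q$,
where each $v_i$ is one of the variables $a,b$, and $q\ge2$. In the unknowns
$\alpha,\beta,z_1,\ldots,z_q$ consider the system
$$
\alpha z_i=1\ \ (\text{if }v_i=a),\qquad \beta z_i=1\ \ (\text{if }v_i=b),
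\qquad c_0z_1c_1\cdots z_qc_q=1.
$$
Given the first $q$ equations, the last one says that
$f(\alpha^{-1},\beta^{-1})=1$. So the system has exactly the trivial solution,
and $\tau(q+2)\le q+1$. It follows that $\tau((q+2)^s)\le(q+1)^s$ for all
$s\ge1$. As $\tau$ is nondecreasing, Claim 3 holds with
$\gamma=\log(q+1)/\log(q+2)$.

\medskip
Call a tuple $(g_1,\ldots,g_r)$ of group elements {\it rigid} if an equality
$g_{i_1}\cdots g_{i_k}=g_1\cdots g_r$, with $k\ge0$ and distinct indices,
forces $(i_1,\ldots,i_k)=(1,\ldots,r)$. The entries of a rigid tuple form a
tight sequence.

\medskip
{\bf Claim 4:} If $\Gamma^t$ contains a rigid $r$-tuple with $r\ge1$, then
$\Gamma^{t+s\tau(r+1)}$ contains a rigid $(2r+1)$-tuple, where
$s=\lceil\log_{60}(r+2)\rceil$.

\smallskip
Write $\Gamma=(A_5\times A_5)\rtimes\langle\iota\rangle$, where the involution
$\iota$ interchanges the two factors. Let $(g_1,\ldots,g_r)$ be rigid in
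$\Gamma^t$, and choose distinct non-identity elements $b_1,\ldots,b_{r+1}$ of
$A_5^s$. For each $\nu\in[1,s]$, substitute $z_ib_i(\nu)^{-1}$ for $z_i$ in an
optimal system in $r+1$ unknowns. This gives a system $E_\nu$ of $\tau(r+1)$
equations whose only solution is $(b_1(\nu),\ldots,b_{r+1}(\nu))$.

We add to $\Gamma^t$ one new coordinate for each $\nu$ and each equation
$$
c_0z_1^{e_1}c_1\cdots z_{r+1}^{e_{r+1}}c_{r+1}=1
$$
of $E_\nu$. For this coordinate put $a_i=\iota^{1-e_i}$. Extend $g_i$ by giving
it the entry $a_i(c_i,1)a_{i+1}$ there. For $i\in[1,r+1]$, let $u_i$ have the
entry $(b_i(\nu),1)$ in each new coordinate belonging to $E_\nu$, and the entry
$1$ in each old coordinate. We show that
$$
(u_1,g_1,u_2,\ldots,u_r,g_r,u_{r+1})
$$
is rigid.

Suppose that a product of distinct members of this tuple equals the full
product. The old coordinates show that it contains all the $g_i$ in their given
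order. So it has the form $U_1g_1U_2\cdots g_rU_{r+1}$, where each $U_i$ is a
possibly empty product of some of the $u_j$. Let $y_i\in A_5^s$ be the
corresponding product of the $b_j$. In the new coordinate described above, let
$X$ be the entry of the whole product, and let $Y_i=(y_i(\nu),1)$ be the entry
of $U_i$. Then
$$
a_1Xa_{r+1}=(a_1Y_1a_1)(c_1,1)(a_2Y_2a_2)\cdots(c_r,1)(a_{r+1}Y_{r+1}a_{r+1}).
$$
This element lies in $A_5\times A_5$, and its first component is
$$
y_1(\nu)^{e_1}c_1y_2(\nu)^{e_2}\cdots c_ry_{r+1}(\nu)^{e_{r+1}}.
$$
The full product has the same entry $X$, so this component is unchanged when
each $y_i$ is replaced by $b_i$. Hence $(y_1(\nu),\ldots,y_{r+1}(\nu))$
satisfies every equation of $E_\nu$. As this holds for all $\nu$, we have
$y_i=b_i$ for all $i$. Since $b_i\ne1$, no $U_i$ is empty. There are only $r+1$
elements $u_j$, so each $U_i$ consists of exactly one of them, and it is $u_i$
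because the $b_j$ are distinct. This proves Claim 4.

\medskip
Any non-identity element of $\Gamma$ is a rigid $1$-tuple. By Claims 3 and 4,
there are integers $1=t_1<t_2<\cdots$ with $t_j=O(j2^{\gamma j})$ such that
$\Gamma^{t_j}$ contains a rigid tuple of length $2^j-1$. Given $t$, choose $j$
with $t_j\le t<t_{j+1}$. Then $\Gamma^t$ also contains such a tuple, so
$\DD(\Gamma^t)\ge2^j$ and $\Do(\Gamma^t)\ge2^j$ by Lemma \ref{compare}(i).
Since $t=O(j2^{\gamma j})$, the theorem holds for every $\varepsilon$ with
$0<\varepsilon<1/\gamma-1$.
\end{proof}

\end{document}
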